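\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\dif}{\,\mathrm d}

\begin{document}

\title[Inadmissible positions of transonic shocks]{On Inadmissible Positions and Receiver Pressures for Transonic Shocks in Divergent Nozzles}
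\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{steady Euler system; transonic shocks; receiver pressure; nonexistence; doubling inequality; convex integration}
\subjclass[2020]{35Q31, 35L67, 35M30, 35R35, 76H05, 76L05}

\begin{abstract}
In the description of nozzle flows by Courant and Friedrichs, each receiver pressure in a natural range is produced by a supersonic flow that passes through one shock and stays subsonic behind it. We prove that this fails in general for the steady full Euler system with $1<\gamma\le 5/3$. The counterexamples are classical wind-tunnel nozzles with uniform inflow, arbitrarily small wall slope and large design Mach number. For a whole interval of receiver pressures no transonic shock solution exists, even if the front is only Lipschitz and the flow behind it is only bounded and measurable. Entropy solutions exist on both sides of this gap, and its ends are determined up to constant factors. The obstruction is a doubling inequality for the momentum flux through the front. For an arbitrary 3-D nozzle, with no smallness or symmetry assumption, we also give a necessary and sufficient condition for a given front to be joined to a given exit flow by a subsonic entropy solution.
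\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks whether a supersonic flow in a divergent nozzle can always be brought to a prescribed receiver pressure by a single transonic shock. The state $U=(\rho,\bu,p)$ of a polytropic gas is a function of $X=(x,y,z)$ and obeys the steady Euler system
\begin{equation}\label{euler}
\di(\rho\bu)=0,\qquad \di T=0,\qquad \di(\rho B\bu)=0,
\end{equation}
where
\[
T=T(U):=\rho\,\bu\otimes\bu+pI,\qquad B:=\frac12|\bu|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad \gamma>1 .
\]
We call $T$ the stress tensor. We write $q=|\bu|$, $c=\sqrt{\gamma p/\rho}$, $M=q/c$, and $s=\log(p\rho^{-\gamma})$ for the entropy.

A nozzle is a bounded Lipschitz domain $\N$ whose boundary consists of an entrance, an exit and a wall. A bounded measurable state $U$, with $\rho$ and $p$ bounded away from zero, is an \emph{entropy solution} in $\N$ if
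\begin{equation}\label{weak}
\int_\N\rho\bu\cdot\nabla\varphi=\int_\N\rho B\bu\cdot\nabla\varphi=0,\qquad
\int_\N T:\nabla\bv=0,\qquad
\int_\N\rho s\bu\cdot\nabla\varphi\le0
\end{equation}
for all Lipschitz $\varphi\ge0$ and $\bv$ that vanish near the entrance and the exit, with $\bv$ tangent to the wall. For piecewise smooth flows, \eqref{weak} expresses the system \eqref{euler}, the slip condition, the Rankine--Hugoniot conditions and the entropy condition.

\subsection{Normal shocks and the range of receiver pressures.}

Consider a divergent nozzle with area ratio $A$. Suppose that it carries a shock-free supersonic flow $U_-$ which is uniform near the entrance and near the exit, with Mach numbers $M_0$ and $M_e$. Two pressures are attached to it.
\begin{itemize}
\item $p_{\min}$ is the pressure behind a normal shock standing at the exit.
\item $p_{\max}$ is the pressure of the uniform subsonic exit flow that has the mass flux, the Bernoulli constant and the entropy of the gas behind a normal shock standing at the entrance.
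\end{itemize}
In the quasi-one-dimensional theory, each receiver pressure $p_e\in(p_{\min},p_{\max})$ is produced by exactly one position of a normal shock. Courant and Friedrichs \cite{CF} obtained the corresponding exact solutions in sectors and cones, and they described the same pattern for general de Laval nozzles. Whether it really occurs there is the question behind the literature on transonic shocks in nozzles; see the introduction of \cite{FX}.

\subsection{The transonic shock problem in a wind-tunnel nozzle.}

We use the classical contours of Atkin and Foelsch \cite{At,Fo,Cr}, which are recalled in Section \ref{sec:super}. Fix a uniform entrance state with $M_0>1$, a small angle $\sigma>0$ and a depth $b>0$. For each large design Mach number $M_e$ the nozzle is
\begin{equation}\label{nozzle}
\N=\{x_0-1<x<L+1,\ |y|<f(x),\ 0<z<b\}.
\end{equation}
The function $f\in C^{1,1}$ is constant for $x\le x_0$ and for $x\ge L$, and $0<f'\le\tan\sigma$ in between. The flow $U_-$ is explicit, irrotational, Lipschitz and supersonic in all of $\N$. It is uniform near both ends. Put
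\[
\alpha:=\frac2{\gamma-1}.
\]
We write $g\asymp h$ if $g/h$ lies between two positive constants independent of $M_e$. Then
\begin{equation}\label{sizes}
A\asymp M_e^{\alpha},\qquad L\asymp M_e^{\alpha+1},\qquad p_{\max}\asymp1,\qquad p_{\min}\asymp A^{-1}.
\end{equation}

\medskip
\noindent\textbf{The Free Boundary Problem \emph{FBP}.} Given $p_e>0$, find an entropy solution $U$ in $\N$ and a Lipschitz function $\psi(y,z)$, with values in a compact subset of $(x_0-1,L+1)$, such that:
\begin{enumerate}
\item[(a)] $U=U_-$ in $\N_-:=\N\cap\{x<\psi\}$;
\item[(b)] $M\le1$ a.e.\ in $\N_+:=\N\cap\{x>\psi\}$;
\item[(c)] $\bu_-\cdot\bn\ge c_-$ a.e.\ on the front $S:=\N\cap\{x=\psi\}$, where $\bn$ is the unit normal pointing into $\N_+$;
\item[(d)] the mean of $p$ over $\N\cap\{x>L+1-t\}$ tends to $p_e$ as $t\to0^+$.
\end{enumerate}
A pair $(U,\psi)$ with (a)--(c) is called a \emph{transonic shock flow}.
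\medskip

Condition (c) is the usual requirement that the shock be compressive. Nothing is assumed about symmetry or about closeness to a background solution. The flow behind the front may contain vortex sheets, stagnant gas, reversed flow and dissipation.

\begin{thm}\label{main}
Let $1<\gamma\le5/3$, and let $\sigma>0$ be small enough, depending only on $\gamma$ and $M_0$. There is a constant $C$, independent of $M_e$, such that the following holds for all large $M_e$.
\begin{enumerate}
\item The front of every transonic shock flow lies either in $\{x\le C\}$ or in $\{x\ge L/C\}$.
\item The problem FBP has no solution if
\begin{equation}\label{gap}
C\,p_{\min}<p_e<C^{-1}A^{\frac1{\gamma+1}}\,p_{\min}.
\end{equation}
\item The problem FBP has no solution with $u_1\ge0$ if
\[
C\,p_{\min}<p_e<C^{-1}p_{\max}.
\]
\item The problem FBP has a solution for $p_e=p_{\min}$. It has infinitely many solutions for each $p_e$ with
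\[
C\,A^{\frac1{\gamma+1}}\,p_{\min}\le p_e\le p_{\max}.
\]
\end{enumerate}
Statements (1)--(3) also hold for certain $C^\infty$ divergent nozzles, carrying $C^\infty$ irrotational supersonic flows, that are arbitrarily close to $\N$ and $U_-$.
\end{thm}

By \eqref{sizes}, the gap \eqref{gap} lies inside $(p_{\min},p_{\max})$, and the ratio of its ends tends to infinity with $M_e$. So the set of admissible receiver pressures is not an interval. By (4), the exponent $1/(\gamma+1)$ is sharp. Flows independent of $z$ are allowed, so (1)--(3) hold for the 2-D problem as well.

\begin{rem}
For flows that are smooth behind the shock there is an elementary obstruction. The stagnation pressure is constant along streamlines. At subsonic speed its ratio to $p$ lies between $1$ and $((\gamma+1)/2)^{\gamma/(\gamma-1)}$. A constant exit pressure therefore limits its variation behind the shock. This argument breaks down if the exit pressure varies or if the flow dissipates. Statement (1) involves no exit condition, and the proofs of (1) and (2) use only the momentum equation behind the front.
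\end{rem}

\begin{rem}
The counterexamples have rectangular sections and need $M_e$ large. We do not estimate the threshold, and we do not treat circular sections. The theorem does not exclude other patterns, such as oblique shocks followed by a supersonic jet. The solutions in the second half of (4) come from convex integration. They show that the gap is sharp, and we do not propose them as physical flows.
\end{rem}

The proof starts from the observation that $M\le1$ means that $T$ lies in a convex cone of uniformly positive matrices. A divergence-free field with values in this cone cannot be very small on part of a region and large nearby. We turn this into a doubling inequality, with an exponent below $5$, for the momentum flux through the front. In the nozzles \eqref{nozzle} the incoming flux through a disc centred on the plane $y=0$ grows like the power $\alpha+2\ge5$ of the radius, over a long range of scales. Hence the shock cannot stand in the middle part of the nozzle. A differential inequality for the thrust converts this into the gap \eqref{gap}.

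Most earlier work constructs shocks near an explicit one-dimensional or radial solution. For flat nozzles and potential flow, see Chen--Feldman \cite{ChF}. Radial shocks are stable under 2-D perturbations by Chen \cite{Ch} and Li--Xin--Yin \cite{LXY}, and under axisymmetric ones by Weng--Xie--Xin \cite{WXX}. Weng--Xin \cite{WX} treated 3-D perturbations of cylindrical shocks. In almost flat nozzles, the admissible positions were found by Fang--Xin \cite{FX} in 2-D and by Fang--Gao \cite{FG} for axisymmetric flows. The latter paper is our starting point. Weng--Yang \cite{WY} recently treated rectangular nozzles with small external forces.

The closest negative results are of a different kind. Xin--Yin \cite{XY} found nozzles in which the pattern fails for the potential flow model. For the Euler system the problem is overdetermined if the front must pass through a given point; see Xin--Yan--Yin \cite{XYY}. Fang--Xin \cite{FX} remark that the theory might not extend to arbitrary nozzles. We know of no earlier proof of this for the full Euler system with a free front.

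Our tools have the following sources. Serre \cite{Se} studied the stress tensor of a gas as a divergence-free positive tensor. Interior doubling for adjoint solutions of nondivergence elliptic equations is due to Bauman \cite{Ba} and Fabes--Stroock \cite{FS}. We need a version at a free boundary with an explicit exponent. The existence proof uses the method of De Lellis--Sz\'ekelyhidi \cite{DS}, which Choffrut--Sz\'ekelyhidi \cite{CS} adapted to steady incompressible flows; see \cite{Ma} for compressible flows. Varying $\rho$ while keeping $\sqrt\rho\,\bu$ fixed is the substitution of Munk--Prim \cite{MP}.

\subsection{Organization of the paper.}

Section \ref{sec:reform} recasts the problem in terms of the stress tensor and states two results valid in any nozzle: the doubling inequality and an existence criterion. Section \ref{sec:doubling} proves the first of them. Section \ref{sec:super} constructs the supersonic flow and estimates it. Section \ref{sec:non} proves Theorem \ref{main}(1)--(3). Section \ref{sec:exist} proves the criterion and Theorem \ref{main}(4).

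\section{Reformulation by the Stress Tensor and Main Results}\label{sec:reform}

\subsection{The cone of subsonic stresses.}

Let $\lambda_1(T)$ be the least eigenvalue of a symmetric $3\times3$ matrix $T$. Define the Pucci cone
\[
\K_\gamma:=\{T:\ \tr T\le(3+\gamma)\lambda_1(T)\}.
\]
It is closed and convex, because $\lambda_1$ is concave, and it increases with $\gamma$. Its interior is given by the strict inequality. For a state $U$ we have $\lambda_1(T(U))=p$ and $\tr T(U)=(3+\gamma M^2)p$. Hence
\[
M\le1\quad\Longleftrightarrow\quad T(U)\in\K_\gamma .
\]
Each $T\in\K_\gamma$ has the form $\lambda_1I+T'$ with $T'\ge0$ and $\tr T'\le\gamma\lambda_1$. So its eigenvalues lie in $[\lambda_1,(1+\gamma)\lambda_1]$, and for every symmetric $H$,
\begin{equation}\label{dual}
T:H\ge\lambda_1(T)\big(\tr H+\gamma\min\{\lambda_1(H),0\}\big).
\end{equation}

\subsection{Main results.}

The first result is local and uses no boundary condition. Write $Y=(y,z)$.

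\begin{thm}\label{doubling}
There are absolute constants $\kappa<5$ and $C$ with the following property. Let $\psi$ be Lipschitz on $\{|Y|<7R\}$, with $\psi(0)=0$ and $|\nabla\psi|\le0.515$. Let $T$ be a bounded divergence-free symmetric tensor in $\{|x|<7R,\ |Y|<7R\}$. Assume that $T$ equals a Lipschitz tensor $T_-$ for $x<\psi$, and that $T\in\K_{5/3}$ a.e.\ for $x>\psi$. Suppose that the flux through the front,
\[
\mathbf h(Y):=T_-(\psi(Y),Y)\,(1,-\nabla\psi(Y))^{T},
\]
satisfies $|(h_2,h_3)|\le h_1/500$. Then for $0<d<R$,
\begin{equation}\label{doub}
\int_{|Y|<R}h_1\dif Y\le C\Big(\frac Rd\Big)^{\kappa}\int_{|Y|<d}h_1\dif Y .
\end{equation}
\end{thm}

The second result says that, apart from the overall balances, the stress is the only obstruction. Let $\N$ be any nozzle in $\R^3$. Suppose that two disjoint Lipschitz surfaces $S$ and $E$ cut it into three consecutive Lipschitz domains $\N_-$, $\N_0$, $\N_e$, with the entrance in $\partial\N_-$ and the exit in $\partial\N_e$. Orient both surfaces downstream. Let $U_-$ and $U_e$ be Lipschitz solutions in $\N_-$ and $\N_e$ that satisfy the slip condition and have $\rho$, $p$ bounded away from zero. We call $S$ \emph{admissible} if some entropy solution equals $U_-$ in $\N_-$, equals $U_e$ in $\N_e$, and satisfies $\operatorname{ess\,sup}_{\N_0}M<1$.

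\begin{thm}\label{criterion}
Let $\gamma>1$. The surface $S$ is admissible if and only if both of the following hold.
\begin{enumerate}
\item[(i)] The total fluxes of $\rho\bu$ and of $\rho B\bu$ through $S$ and $E$ agree. The total flux of $\rho s\bu$ through $E$ is at least that through $S$.
\item[(ii)] There is a measurable field $T$ on $\N_0$, with values in a compact subset of the interior of $\K_\gamma$, whose extension by $T(U_-)$ and $T(U_e)$ satisfies the momentum identity in \eqref{weak}.
\end{enumerate}
In that case there are infinitely many such entropy solutions.
\end{thm}

Condition (ii) is a linear equation with a convex constraint. In a cone it can be solved explicitly.

\begin{cor}\label{cone}
Let $\N$ be a truncated cone, $S=\{r=r_{\rm s}\}$ and $E=\{r=r_e\}$, where $r=|X|$ and $r_{\rm s}<r_e$. Let $U_-$ and $U_e$ be outward radial flows with the same mass flux and Bernoulli constant, and put $J=p+\rho q^2$. Then $S$ is admissible if and only if $s_e\ge s_-$ and
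\[
\Big(\frac{r_{\rm s}}{r_e}\Big)^{\frac{2\gamma}{\gamma+1}}<\frac{J_e(r_e)}{J_-(r_{\rm s})}<\Big(\frac{r_e}{r_{\rm s}}\Big)^{\gamma}.
\]
\end{cor}

These inequalities are strict. So every radius near the classical position of the shock is admissible too, with the same exit flow.

\section{The Doubling Inequality}\label{sec:doubling}

We first show that a transonic front is not too oblique. This will supply the bound on $\nabla\psi$ required in Theorem \ref{doubling}.

\begin{lem}\label{slope}
Let $\gamma\le5/3$, and let $(U,\psi)$ be a transonic shock flow. At almost every point of $S$, the angle $\beta$ between $\bu_-$ and $\bn$ satisfies
\[
\beta\le\frac\pi4,\qquad \tan\beta\le0.511\,(1+2M_-^{-2}).
\]
\end{lem}

\begin{proof}
Let $X_*\in S$ be a point at which $\psi$ is differentiable. Take a weak-$*$ limit of $T(X_*+\varepsilon X)$ along a sequence $\varepsilon\to0$. The limit is bounded and divergence-free in $\R^3$. It equals $T_-(X_*)$ for $X\cdot\bn<0$, and it has values in $\K_\gamma$ for $X\cdot\bn>0$. Average it over translations by larger and larger discs orthogonal to $\bn$, and take another weak-$*$ limit. The result has the same properties and depends only on $X\cdot\bn$. Its product with $\bn$ is therefore constant. Hence $T_-(X_*)\bn=T_*\bn$ for some $T_*\in\K_\gamma$.

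The condition number of $T_*$ is at most $1+\gamma$. By the Kantorovich inequality, the angle between $T_*\bn$ and $\bn$ has tangent at most
\[
a_\gamma:=\frac{\gamma}{2\sqrt{1+\gamma}}\le0.511 .
\]
Let $u_n=\bu_-\cdot\bn$. The normal part of $T_-\bn$ is $p_-+\rho_-u_n^2$, and its tangential part has length $\rho_-u_n^2\tan\beta$. Thus
\[
\tan\beta\le a_\gamma\Big(1+\frac{c_-^2}{\gamma u_n^2}\Big).
\]
Since $u_n\ge c_-$, this gives $\tan\beta\le\frac12\sqrt{1+\gamma}<1$. Then $u_n^2\ge q_-^2/2$, and the second bound follows.
\end{proof}

Next we construct a test field. Let
\[
a=0.52,\qquad D=\diag(6/5,1,1).
\]
For $X\ne0$ define $G(X)>0$ and a unit vector $\omega(X)$ by
\[
X=G\,(a\be_1+\omega).
\]
The level sets of $G$ are nested spheres whose centres move downstream. We have
\begin{equation}\label{gauge}
\frac{|X|}{1+a}\le G\le\frac{|X|}{1-a},\qquad G\ge|Y|,\qquad \nabla G=\frac{\omega}{1+a\omega_1}.
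\end{equation}

\begin{lem}\label{test}
There is $\kappa\in(0,5)$ such that, for every $R>0$, the field
\[
\bv=-g(G)\,D\omega,\qquad g(G)=\big(G^{-\kappa}-(4R)^{-\kappa}\big)_+,
\]
satisfies $T:\nabla\bv\ge0$ a.e.\ for all $T\in\K_{5/3}$.
\end{lem}

\begin{proof}
Work in the set where $g>0$. Put $t=\omega_1$ and $k=-Gg'/g$, so that $k\ge\kappa$. Differentiating $\bv=-(g/G)D(X-aG\be_1)$ gives
\[
\nabla\bv=\frac{g}{G(1+at)}\Big(-(1+at)D+\big(aD\be_1+(k+1)D\omega\big)\otimes\omega\Big).
\]
Let $H(k)$ be the symmetric part of the bracket. Then $H(k)=H(\kappa)+(k-\kappa)H'$, where $H'$ is the symmetric part of $D\omega\otimes\omega$. We have $\tr H'\ge1$ and
\[
\lambda_1(H')=\tfrac12(D\omega\cdot\omega-|D\omega|)\ge-0.1 .
\]
So $T:H'\ge0$ by \eqref{dual}. By \eqref{dual} and continuity in $\kappa$, it remains to show that $H=H(5)$ satisfies
\begin{equation}\label{margin}
\tr H+\tfrac53\min\{\lambda_1(H),0\}\ge0.05\qquad\text{for all }t\in[-1,1].
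\end{equation}

Use an orthonormal frame $(\omega,\tau,\zeta)$ with $\be_1=t\omega-\sqrt{1-t^2}\,\tau$. The only nonzero entries of $H$ are
\begin{align*}
H_{\omega\omega}&=5+t^2+0.104\,t(1-t^2),\\
H_{\tau\tau}&=-(1+at)\big(1+\tfrac15(1-t^2)\big),\qquad H_{\zeta\zeta}=-(1+at),\\
H_{\omega\tau}&=H_{\tau\omega}=-\tfrac12\sqrt{1-t^2}\,\big(0.624+0.8\,t-0.208\,t^2\big).
\end{align*}
Since $|t|\sqrt{1-t^2}\le\frac12$, we have $|H_{\omega\tau}|\le0.512$. Also $H_{\omega\omega}-H_{\tau\tau}\ge5$ and $H_{\tau\tau}\le H_{\zeta\zeta}<0$. Therefore
\[
0>\lambda_1(H)\ge H_{\tau\tau}-\frac{H_{\omega\tau}^2}{H_{\omega\omega}-H_{\tau\tau}}\ge H_{\tau\tau}-0.053 .
\]
So the left side of \eqref{margin} is at least $P(t)-0.09$, where
\[
P(t):=H_{\omega\omega}+H_{\zeta\zeta}+\tfrac83H_{\tau\tau}
=\frac45-\frac{52}{25}\,t+\frac{23}{15}\,t^2+\frac{13}{75}\,t^3 .
\]
For $-1\le t\le0$ we have $P\ge4/5$. For $t\ge0$ use $t^3\ge1.08\,t-0.432$, which is the tangent line at $t=0.6$. It gives
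\[
P(t)\ge0.72512-1.8928\,t+\tfrac{23}{15}\,t^2\ge0.14 .
\]
This proves \eqref{margin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doubling}]
Translate the field of Lemma \ref{test} so that its singular point is $-10^{-3}d\,\be_1$. By \eqref{gauge} its support is a compact subset of the cylinder. The singular point lies on the upstream side, at distance comparable to $d$ from the front. Multiply the field by a cutoff that vanishes near this point and equals $1$ on $\{x\ge\psi\}$. Test $\di T=0$ with the product, and integrate by parts in $\{x<\psi\}$. Lemma \ref{test} gives
\begin{equation}\label{sign}
\int g(G)\,D\omega\cdot\mathbf h\dif Y=\int_{x>\psi}T:\nabla\bv\dif X\ge0 ,
\end{equation}
where $G$ and $\omega$ on the left are evaluated on the front.

For $|Y|\ge d$ we have $\psi+10^{-3}d\le0.516|Y|\le0.516\,G$. Hence
\[
\omega_1=\frac{\psi+10^{-3}d}{G}-a\le-0.004,
\qquad
D\omega\cdot\mathbf h\le\tfrac65\omega_1h_1+\frac{h_1}{500}\le-\frac{h_1}{500}.
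\]
For $|Y|<d$ we have $g(G)\le Cd^{-\kappa}$ and $|D\omega\cdot\mathbf h|\le2h_1$. For $|Y|<R$, \eqref{gauge} gives $G\le3R$, so $g(G)\ge C^{-1}R^{-\kappa}$. Inserting these bounds in \eqref{sign} yields
\[
R^{-\kappa}\int_{d\le|Y|<R}h_1\dif Y\le Cd^{-\kappa}\int_{|Y|<d}h_1\dif Y,
\]
and \eqref{doub} follows.
\end{proof}

\section{The Supersonic Flow}\label{sec:super}

From now on $C$ denotes positive constants independent of $M_e$. All states in this section have the Bernoulli constant and the entropy of the incoming flow.

\subsection{The nozzle of Atkin and Foelsch.}

Let $\theta$ be the flow angle, $\mu=\arcsin(1/M)$ the Mach angle, and $\nu$ the Prandtl--Meyer angle, defined by $\mathrm d\nu=\cot\mu\dif q/q$. The quantities $q,c,\rho,\mu$ are functions of $\nu$. The vacuum corresponds to a finite value $\nu_\infty$. Let $\nu_0$ and $\nu_e$ correspond to $M_0$ and $M_e$. By Bernoulli's law, on $[\nu_0,\nu_\infty)$,
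\begin{equation}\label{thermo}
q\asymp1,\qquad c\asymp\mu\asymp\nu_\infty-\nu,\qquad\rho\asymp\mu^\alpha .
\end{equation}
The equations of planar irrotational flow state that $\nu\mp\theta$ is constant along the Mach lines of direction $\theta\pm\mu$.

Take $\sigma$ so small that $\tan\sigma<1/10$, $\sigma+\mu(\nu_0)<\pi/2$ and $2\sigma<\nu_\infty-\nu_0$. Take $M_e$ so large that $2\sigma<\nu_e-\nu_0$. We describe the flow for $y\ge0$ in complex notation. It is then reflected in $y=0$ and taken independent of $z$.

In the source flow, the state $(\nu,\theta)$ occurs at the point $r(\nu)e^{i\theta}$, where $r(\nu)=1/(\rho q)$. The stream function is $\Psi=\theta$. Keep the part of this flow where
\[
0\le\theta\le\sigma,\qquad \nu_0+\theta\le\nu\le\nu_e-\theta .
\]
It is bounded by the axis, the ray $\theta=\sigma$ and two Mach lines. Attach a simple wave along each Mach line. These waves consist of the segments
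\begin{align}
&r(\nu)e^{i\theta}+te^{i(\theta+\mu)},\qquad \nu=\nu_e-\theta,\label{down}\\
&r(\nu)e^{i\theta}-te^{i(\theta-\mu)},\qquad \nu=\nu_0+\theta,\label{up}
\end{align}
where
\[
0\le\theta\le\sigma,\qquad 0\le t\le\ell(\theta):=\frac{\sigma-\theta}{\rho c}.
\]
On each segment the state is the constant $(\nu,\theta)$.

Since $r'(\nu)=r\cot\mu$, the normal spacing of the segments \eqref{down} per unit of $\theta$ is
\begin{equation}\label{spacing}
2r\cos\mu+t\,\frac{\mathrm d(\theta+\mu)}{\mathrm d\theta}\ge2r\cos\mu+t .
\end{equation}
Their base points move upstream as $\theta$ increases. So at each fixed $x$ their height increases with $\theta$, and they do not meet. For \eqref{up} the spacing is $2r\cos\mu-t\,\mathrm d(\theta-\mu)/\mathrm d\theta$, and $t=O(\sigma)$. These segments do not meet either if $\sigma$ is small, and they do not depend on $M_e$.

Ahead of the wave \eqref{up} and behind the wave \eqref{down} we take the uniform states $(\nu_0,0)$ and $(\nu_e,0)$. Along each segment $\mathrm d\Psi=\rho c\dif t$, so the end points $t=\ell$ lie on the streamline $\Psi=\sigma$. This streamline is the wall $y=f(x)$. Its angle rises monotonically from $0$ at $x=x_0$ to $\sigma$, and then falls monotonically to $0$ at $x=L$. This defines the nozzle \eqref{nozzle} and the flow $U_-$.

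\begin{lem}\label{size}
The relations \eqref{sizes} hold, $|\theta|\le C\mu$ in $\N$, and
\begin{equation}\label{wall}
f\ge C^{-1},\qquad 0\le f'\le Cf^{-1/\alpha},\qquad \int|f''|\dif x\le C,
\end{equation}
\begin{equation}\label{curv}
f|f''|\le Cf^{-2/\alpha}.
\end{equation}
Moreover there is $x_*$, independent of $M_e$, such that for $x\ge x_*$, with $\mu_e=\mu(\nu_e)$,
\begin{equation}\label{profile}
f(x)\asymp x^{\frac\alpha{\alpha+1}},\qquad
\mu(x,y)\asymp\mu_e+x^{-1/\alpha}+\frac{|y|}x\le Cx^{-\frac1{\alpha+1}} .
\end{equation}
\end{lem}

\begin{proof}
Everywhere $|\theta|\le\nu_e-\nu\le C\mu$, and $r(\nu)\asymp\mu^{-\alpha}$ by \eqref{thermo}. Take $x_*>r(\nu_\infty-\sigma)$. Then the wall over $[x_*,L]$ belongs to the wave \eqref{down}.

At such a wall point $x\le r+\ell\le C\mu^{-\alpha-1}$. After enlarging $x_*$ we therefore have $\theta\le C\mu\le\sigma/2$ there. Then $\ell\asymp\mu^{-\alpha-1}$, and \eqref{down} gives
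\[
x\asymp\mu^{-\alpha-1},\qquad f\asymp\mu^{-\alpha},\qquad f'=\tan\theta\le C\mu .
\]
The wall crosses the segments at the angle $\mu$. By \eqref{spacing} its curvature is at most $\sin\mu/\ell$, so $f|f''|\le C\mu^2$. For $x\le x_*$ we have $f\asymp1$, and the spacings are bounded below, so $|f''|\le C$. The total variation of $f'$ is $2\tan\sigma$. This proves \eqref{wall}, \eqref{curv} and the estimate of $f$.

At $x=L$ we get $L\asymp\mu_e^{-\alpha-1}$ and $A\asymp f(L)\asymp\mu_e^{-\alpha}$. The normal shock relations give $p_{\min}\asymp\rho_eq_e^2\asymp A^{-1}$. The pressure $p_{\max}$ is comparable to the stagnation pressure behind a normal shock at Mach number $M_0$. Thus \eqref{sizes} holds.

It remains to estimate $\mu(x,y)$ for $x\ge x_*$ and $y\ge0$. In the source flow, in the wave \eqref{down} and in the uniform exit flow we have
\[
\mu\ge\mu_e,\qquad x\ge r(\nu)\cos\theta\ge C^{-1}\mu^{-\alpha},\qquad y\le x\tan(\theta+\mu)\le C\mu x .
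\]
This gives the lower bound for $\mu$. In the exit flow $\mu=\mu_e$, and in the source flow $\mu\asymp x^{-1/\alpha}$. In the wave there are two cases. If $r(\nu)\cos\theta\ge x/2$, then $\mu\le Cx^{-1/\alpha}$. Otherwise $y\ge\frac x2\tan\mu$. This gives the upper bound. The last inequality in \eqref{profile} follows from $|y|<f$ and $x\le L+1$.
\end{proof}

\subsection{Smooth nozzles.}

The flow $U_-$ has weak discontinuities along some Mach lines. They can be removed.

\begin{lem}\label{smooth}
For fixed $M_e$ there are nondecreasing $C^\infty$ functions $f^\varepsilon$, with $f^\varepsilon\to f$ in $C^1$ as $\varepsilon\to0$, and $C^\infty$ irrotational supersonic flows in the corresponding nozzles that converge uniformly to $U_-$. They have the same uniform states near both ends. For small $\varepsilon$ they satisfy the conclusions of Lemma \ref{size}, except possibly \eqref{curv}.
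\end{lem}

\begin{proof}
Use the velocity potential $\phi$ and $\Psi$ as coordinates, and extend $U_-$ to $\phi\in\R$ by its uniform states. The invariants $w_\pm=\nu\pm\theta$ satisfy
\[
(\partial_\Psi\mp\Lambda\,\partial_\phi)w_\pm=0,\qquad \Lambda(\nu)=\frac{\cot\mu}\rho,\qquad\Lambda'>0 .
\]
We treat $\Psi$ as time. At $\Psi=0$ both invariants equal a nondecreasing, piecewise smooth function $\bar\nu(\phi)$. Its derivative is bounded, has a positive lower bound on one interval, and vanishes elsewhere. Following Lax \cite{La}, put $Z_\pm=\Lambda^{1/2}\partial_\phi w_\pm$. Then
\[
(\partial_\Psi\mp\Lambda\,\partial_\phi)Z_\pm=\pm hZ_\pm^2,\qquad h=\tfrac12\Lambda'\Lambda^{-1/2}>0 .
\]
Along a characteristic, $Z_+=Z_+(0)/(1-Z_+(0)\int h\dif\Psi)$. Since $U_-$ is Lipschitz, there is $\delta>0$ with
\[
Z_+(0)\int_0^\sigma h\dif\Psi\le1-2\delta
\]
on every characteristic of this family. This includes the one-sided values at the two corners of $\bar\nu$.

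Mollify $\bar\nu$ at scale $\varepsilon$ and solve the Cauchy problem. As long as the smooth solution exists, $w_\pm^\varepsilon\in[\nu_0,\nu_e]$, $Z^\varepsilon_\pm\ge0$, and $Z^\varepsilon_-$ is bounded by its initial supremum. Let $K=\delta^{-1}\sup_{\varepsilon,\phi}Z^\varepsilon_+(0)$.

Suppose that, along a sequence $\varepsilon\to0$, $Z_+^\varepsilon$ first reaches $2K$ at some $\Psi_\varepsilon\le\sigma$. Up to that time the solutions are uniformly Lipschitz. By uniqueness of Lipschitz solutions they converge uniformly to $U_-$, and so do their characteristics. The mollified derivative at a point is at most the supremum of $\bar\nu'$ nearby. Hence $Z_+^\varepsilon(0)\int_0^{\Psi_\varepsilon}h\dif\Psi\le1-\delta$ for small $\varepsilon$. This gives $Z^\varepsilon_+\le K$, a contradiction.

So for small $\varepsilon$ the smooth solution exists for $0\le\Psi\le\sigma$, and it converges uniformly to $U_-$. Its reflection solves the same Cauchy problem for $\Psi\le0$. Since the data are nondecreasing, $\theta=(w_+-w_-)/2\ge0$ for $\Psi\ge0$. Both invariants are monotone in $\phi$, so the variation of $\theta$ along the wall is at most $\nu_e-\nu_0$. The physical coordinates are recovered from
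\[
\mathrm dx+i\dif y=q^{-1}e^{i\theta}(\mathrm d\phi+i\rho^{-1}\mathrm d\Psi),
\]
and they converge in $C^1$. The remaining estimates follow by uniform convergence.
\end{proof}

\section{Inadmissible Positions and Receiver Pressures}\label{sec:non}

Let $(U,\psi)$ be a transonic shock flow, and let $\gamma\le5/3$. We do not use \eqref{curv} in this section. Hence the proofs also apply to the smooth nozzles of Lemma \ref{smooth}.

\subsection{The position of the front.}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The proof has two steps.

\textbf{Step 1.} We show that the front is short. It projects onto the set
\[
\Omega=\{(y,z):\ |y|<f(\psi(y,z)),\ 0<z<b\},
\]
which contains the segment $y=0$. Lemma \ref{slope} gives $|\nabla\psi|\le2$ in $\Omega$. Since $f'\le1/10$, the function $f(\psi)-|y|$ is strictly decreasing in $|y|$ on $\Omega$. So $\Omega$ contains the segment from each of its points $(y,z)$ to $(0,z)$.

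Put $x_{\rm s}=\psi(0,0)$. Then $|\psi-x_{\rm s}|\le2(|y|+b)$ in $\Omega$. Together with $|y|<f(x_{\rm s})+|\psi-x_{\rm s}|/10$, this gives
\begin{equation}\label{short}
|x-x_{\rm s}|\le3\big(f(x_{\rm s})+b\big)\qquad\text{on }S .
\end{equation}
Similarly, $\Omega$ contains $\{|y|\le f(x_{\rm s})/2,\ 0<z<b\}$ if $f(x_{\rm s})>b$. By \eqref{profile}, the right side of \eqref{short} is at most $x_{\rm s}/2$ when $x_{\rm s}$ is large. It therefore suffices to exclude
\begin{equation}\label{middle}
C_0\le x_{\rm s}\le L/C_0
\end{equation}
for one large constant $C_0$.

\textbf{Step 2.} Assume \eqref{middle}. Reflect $U$ and $\psi$ repeatedly in the flat walls $z=0$ and $z=b$, with $u_3$ odd. By the slip condition in \eqref{weak}, the extended tensor $T$ is divergence-free. Let $R=f(x_{\rm s})/20$. If $C_0$ is large, the cylinder $\{|x-x_{\rm s}|<7R,\ |Y|<7R\}$ and the part of the front over $\{|Y|<7R\}$ lie in the extended nozzle. On both, $x\asymp x_{\rm s}$.

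By Lemma \ref{size}, $\mu$ and $|\theta|$ are at most $Cx_{\rm s}^{-1/(\alpha+1)}$ there. So for large $C_0$, Lemma \ref{slope} gives $|\nabla\psi|\le0.515$. The flux through the front is
\[
\mathbf h=\rho_-\big(\bu_-\cdot(1,-\nabla\psi)\big)\bu_-+p_-(1,-\nabla\psi).
\]
It satisfies $h_1\asymp\rho_-$ and $|(h_2,h_3)|\le C\mu h_1\le h_1/500$. Thus Theorem \ref{doubling} applies.

By \eqref{thermo} and \eqref{profile},
\[
h_1\asymp x_{\rm s}^{-\alpha}(d+|y|)^\alpha,\qquad d:=x_{\rm s}\big(\mu_e+x_{\rm s}^{-1/\alpha}\big),
\]
and
\[
\frac dR\asymp\Big(\frac{x_{\rm s}}L\Big)^{\frac1{\alpha+1}}+x_{\rm s}^{-\frac1{\alpha(\alpha+1)}} .
\]
So $d/R$ is as small as we please when $C_0$ is large. But \eqref{doub} gives
\[
R^{\alpha+2}\le C(R/d)^\kappa d^{\alpha+2}.
\]
Since $\alpha+2\ge5>\kappa$, this forces $R\le Cd$. For large $C_0$ this is a contradiction.
\end{proof}

\subsection{The thrust and the receiver pressure.}

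Let $\Sigma_x$ be the cross-section at $x$, and put
\[
k=\frac{f'}f,\qquad J(x)=\int_{\Sigma_x}T_{11},\qquad Q(x)=\int_{\Sigma_x}(T_{11}+ky\,T_{12}).
\]
The function $\epsilon(x):=|f''|+kf'$ will absorb the error terms. By \eqref{wall},
\begin{equation}\label{error}
\int\epsilon\dif x\le C+C\int_{1/C}^\infty f^{-1-1/\alpha}\dif f\le C .
\end{equation}

\begin{lem}\label{thrust}
The function $Q$ agrees a.e.\ with a positive Lipschitz function, and $J/2\le Q\le2J$. In the whole nozzle,
\begin{equation}\label{Q1}
-C\epsilon\le(\log Q)'\le C(k+\epsilon).
\end{equation}
On the sections that lie entirely behind the front,
\begin{equation}\label{Q2}
(\log Q)'\ge\frac k{\gamma+1}-C\epsilon .
\end{equation}
If $u_1\ge0$, then on these sections also
\begin{equation}\label{Q3}
(\log Q)'\ge k-C\epsilon-\frac{Ck}Q .
\end{equation}
\end{lem}

\begin{proof}
The fields $\chi(x)(1,ky,0)$ are Lipschitz and tangent to the wall. Using them in \eqref{weak} gives
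\[
Q'=k\int_{\Sigma_x}T_{22}+k'\int_{\Sigma_x}y\,T_{12}.
\]
On both sides of the front, $|T_{12}|\le T_{11}$ and $0\le T_{22}\le3T_{11}$. Moreover $|ky|\le f'\le1/10$ and $|k'y|\le\epsilon$. Hence
\[
|Q-J|\le f'J,\qquad \Big|Q'-k\int_{\Sigma_x}T_{22}\Big|\le\epsilon J .
\]
This proves \eqref{Q1}. Behind the front, $T_{22}\ge p\ge T_{11}/(\gamma+1)$. Since $J\ge(1-f')Q$ and $kf'\le\epsilon$, we obtain \eqref{Q2}.

For \eqref{Q3}, note that $M\le1$ implies $q^2\le2\frac{\gamma-1}{\gamma+1}B$. The fluxes of mass and energy through almost every section equal their values at the entrance. So if $u_1\ge0$,
\[
\int_{\Sigma_x}\rho u_1^2\le\Big(\int_{\Sigma_x}\rho u_1\Big)^{1/2}\Big(\int_{\Sigma_x}\rho u_1q^2\Big)^{1/2}\le C .
\]
Therefore $\int_{\Sigma_x}T_{22}\ge\int_{\Sigma_x}p\ge J-C$, and \eqref{Q3} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Let $(U,\psi)$ solve FBP. Near the exit, $Q=J$ is equal to a constant $Q_e$, and $p\le T_{11}\le(1+\gamma)p$. By condition (d) and \eqref{sizes},
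\[
Q_e\asymp p_eA\asymp p_e/p_{\min}.
\]
On the sections ahead of the front, $T_{11}\asymp\rho u_1$, so $Q\asymp1$ there. By \eqref{Q1} and \eqref{error}, $Q\ge C^{-1}$ in the whole nozzle. We now use the alternative in (1).

Suppose that the front lies in $\{x\ge L/C\}$. Then $Q(L/C)\le C$, and $f(L)/f(L/C)$ is bounded by \eqref{profile}. Integrating the upper bound in \eqref{Q1} gives $Q_e\le C$. Thus $p_e\le Cp_{\min}$.

Suppose that the front lies in $\{x\le C\}$. Integrating \eqref{Q2} gives
\[
Q(x)\ge C^{-1}f(x)^{\frac1{\gamma+1}}\qquad\text{for }x\ge C .
\]
Thus $p_e\ge C^{-1}A^{1/(\gamma+1)}p_{\min}$, which proves (2). The same bound shows that $\int k/Q\dif x\le C$ over $x\ge C$. If $u_1\ge0$, then \eqref{Q3} gives $Q_e\ge C^{-1}f(L)$. Hence $p_e\ge C^{-1}p_{\max}$, which proves (3).
\end{proof}

\section{The Existence Criterion and the Sharpness of the Gap}\label{sec:exist}

\subsection{Two lemmas on fluxes.}

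We work with the fluxes
\[
F(U)=(\rho\bu,\ \rho B\bu,\ \rho s\bu,\ T(U))\in V:=(\R^3)^3\times\mathrm{Sym}_3 ,\qquad\dim V=15 .
\]
For a vector field let $\D$ be the curl, and put $m=1$. For a symmetric tensor field let $(\D Z)_{ij}=\varepsilon_{iab}\,\varepsilon_{jcd}\,\partial_a\partial_cZ_{bd}$, and put $m=2$. In both cases $\D$ has order $m$, and $\di\D=0$. With $\Pi=|\xi|^2I-\xi\otimes\xi$, the symbol of $\D^2$ is $Z\mapsto\Pi Z$ for vectors and $Z\mapsto\Pi Z\Pi$ for tensors. Hence
\begin{equation}\label{DD}
\D^2Z=(-\Delta)^mZ+\mathcal P(\di Z)
\end{equation}
for a differential operator $\mathcal P$ with constant coefficients.

\begin{lem}\label{reg}
Let $Z$ be a bounded vector or symmetric tensor field with constant divergence in a bounded open set $\mathcal O$, and let $\varepsilon>0$. There is a continuous field $Z'$ in $\mathcal O$ whose values lie within $\varepsilon$ of the closed convex hull of the values of $Z$, and such that $Z'-Z$, extended by zero, is divergence-free in $\R^3$.
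\end{lem}

\begin{proof}
Take a locally finite smooth partition of unity $(\chi_j)_{j\ge1}$ with $\operatorname{supp}\chi_j$ inside a ball $\mathcal B_j\Subset\mathcal O$. Let $W_j$ be the convolution of $\mathbf 1_{\mathcal B_j}Z$ with the fundamental solution of $(-\Delta)^m$. Then $W_j\in W^{2m,l}_{\rm loc}$ for all $l<\infty$, so $A_j:=\D W_j\in C^{m-1}$. In $\mathcal B_j$ the field $(-\Delta)^m\di W_j$ is constant, so $\di W_j$ is smooth there. By \eqref{DD}, $Z-\D A_j$ is smooth in $\mathcal B_j$.

Let a superscript $\delta$ denote mollification. Then
\[
\D\big(\chi_j(A_j^{\delta}-A_j)\big)=\chi_j(Z^\delta-Z)+E_j^\delta,
\]
where $E^\delta_j$ is continuous, is supported in $\operatorname{supp}\chi_j$, and tends to zero uniformly as $\delta\to0$. Choose $\delta_j$ with $|E_j^{\delta_j}|\le2^{-j}\varepsilon$, and put
\[
Z'=\sum_j\big(\chi_jZ^{\delta_j}+E_j^{\delta_j}\big).
\]
Then $Z'-Z$ is a sum of compactly supported divergence-free fields, and the partial sums are uniformly bounded.
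\end{proof}

Fix $\gamma'\in(0,\gamma)$. For $p>0$ and $j\ge1$ define the compact set
\[
K_j(p)=\{F(\rho,\bu,p):\ j^{-1}\le\rho\le j,\ \rho|\bu|^2\le\gamma'p\}.
\]
It depends continuously on $p$. Its states have $M^2\le\gamma'/\gamma<1$.

\begin{lem}\label{hull}
Let $Z\in V$ have tensor part $T$, with $T-pI>0$ and $\tr(T-pI)<\gamma'p$. Then $Z$ lies in the interior of $\conv K_j(p)$ for large $j$.
\end{lem}

\begin{proof}
Put $\bw=\sqrt\rho\,\bu$. Then
\[
F=\Big(\rho^{1/2}\bw,\ \ \rho^{-1/2}\big(\tfrac12|\bw|^2+\tfrac{\gamma p}{\gamma-1}\big)\bw,\ \ \rho^{1/2}(\log p-\gamma\log\rho)\,\bw,\ \ pI+\bw\otimes\bw\Big).
\]
Consider a linear functional on $V$ that is bounded above on $K_\infty:=\bigcup_jK_j(p)$. Replacing $\bw$ by $-\bw$, we see that its part acting on the three vectors is bounded as $\rho$ ranges over $(0,\infty)$. No nontrivial combination of $\rho^{1/2}$, $\rho^{-1/2}$ and $\rho^{1/2}\log\rho$ is bounded. So that part vanishes.

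Hence the closed convex hull of $K_\infty$ is
\[
(\R^3)^3\times\{pI+T':\ T'\ge0,\ \tr T'\le\gamma'p\}.
\]
The point $Z$ is interior to it. So $Z$ is interior to the convex hull of finitely many points of $K_\infty$.
\end{proof}

\subsection{Proof of the criterion.}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $S$ is admissible. Then (i) follows from \eqref{weak} with $\varphi=1$ on $\N_0$, because $U_-$ and $U_e$ conserve entropy. Condition (ii) holds with $T=T(U)$. The converse takes three steps.

\textbf{Step 1.} We build a continuous subsolution. Let $\mathbf j$ stand for $\rho\bu$, $\rho B\bu$ or $\rho s\bu$. Define
\[
\varphi\longmapsto\int_E\varphi\,\mathbf j_e\cdot\bn-\int_S\varphi\,\mathbf j_-\cdot\bn-\varsigma\int_{\N_0}\varphi ,
\]
with the constant $\varsigma$ chosen so that this functional vanishes on constants. By (i), $\varsigma=0$ in the first two cases and $\varsigma\ge0$ in the third. By the trace and Poincar\'e inequalities, the functional is bounded by a multiple of $\|\nabla\varphi\|_{L^1(\N_0)}$. By the Hahn--Banach theorem it equals $\int_{\N_0}\mathbf j\cdot\nabla\varphi$ for a bounded field $\mathbf j$, and $\di\mathbf j=\varsigma$.

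Combine these three fields with the tensor from (ii), and apply Lemma \ref{reg} to each of them. We obtain a bounded continuous map $Z_0:\N_0\to V$. Its extension by $F(U_-)$ and $F(U_e)$ satisfies the relations \eqref{weak}, read as linear relations for the fluxes. Its tensor part $T_0$ still takes values in a compact subset of the interior of $\K_\gamma$.

Choose $\gamma'<\gamma$ with $\tr T<(3+\gamma')\lambda_1(T)$ on this compact set, and put
\[
p(X)=\frac12\Big(\lambda_1(T_0(X))+\frac{\tr T_0(X)}{3+\gamma'}\Big).
\]
Lemma \ref{hull} applies at every point of the closure of the range of $(Z_0,p)$. By compactness there is one $j$ such that $Z_0(X)$ is interior to $\conv K(X)$ for all $X\in\N_0$, where $K(X):=K_j(p(X))$.

\textbf{Step 2.} We construct oscillations. Let $\mathcal X_0$ be the set of all $Z=Z_0+\zeta$, with $\zeta\in C_c^\infty(\N_0;V)$ divergence-free, such that $Z(X)$ is interior to $\conv K(X)$ for every $X$. We claim that for each $Z\in\mathcal X_0$ there are $Z_l\in\mathcal X_0$ with
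\begin{equation}\label{pert}
Z_l\rightharpoonup Z,\qquad\liminf_{l\to\infty}\|Z_l-Z\|_{L^2}^2\ge c_0\int_{\N_0}\dist(Z,K)^2\dif X,
\end{equation}
where $c_0>0$ is an absolute constant.

Fix $X$. By Carath\'eodory's theorem, $Z(X)=\sum_{i=1}^{16}t_iF(U_i)$ is a convex combination of points of $K(X)$. Let $t_1$ be the largest weight. Let $\bar Z$ be the longest of the vectors $\frac12t_i(F(U_i)-F(U_1))$. Then $|\bar Z|\ge\dist(Z(X),K(X))/30$. Since $Z(X)\pm2\bar Z\in\conv K(X)$, the segment $Z(X)+[-1,1]\bar Z$ is interior to $\conv K(X)$.

Take a unit vector $\xi$ orthogonal to the velocities of the two states that define $\bar Z$. These states have the same pressure, so every component of $\bar Z$ annihilates $\xi$. For a cutoff $0\le\chi\le1$, componentwise,
\[
l^{-2m}\D^2\big(\chi\bar Z\cos(l\,\xi\cdot X)\big)=\chi\bar Z\cos(l\,\xi\cdot X)+O(l^{-1}).
\]
This field is divergence-free. If $\chi$ is supported in a small enough ball about the chosen point and $l$ is large, adding it to $Z$ gives an element of $\mathcal X_0$, by continuity of $Z$ and $K$. By Vitali's covering theorem, finitely many disjoint such balls carry a fixed fraction of $\int\dist(Z,K)^2$. Adding the corresponding fields proves \eqref{pert}.

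\textbf{Step 3.} We apply Baire's theorem. Let $\mathcal X$ be the weak $L^2$ closure of $\mathcal X_0$. It is convex, compact and metrizable. Its elements are uniformly bounded and satisfy the same linear relations as $Z_0$. The norm is lower semicontinuous on $\mathcal X$, so its points of continuity are dense. At such a point $Z$, weak convergence to $Z$ implies strong convergence.

Choose $Z^{i}\in\mathcal X_0$ converging to $Z$, and apply \eqref{pert} to each $Z^i$. A diagonal sequence converges weakly, hence strongly, to $Z$. This forces $\int\dist(Z,K)^2=0$. So $Z=F(U)$ a.e.\ for a state $U$ with pressure $p(X)$, $j^{-1}\le\rho\le j$ and $M^2\le\gamma'/\gamma$. The state is measurable. Indeed, where $\rho\bu\neq0$ we have $\rho=|\rho\bu|^2/\tr(T-pI)$, and elsewhere we take $\rho=1$ and $\bu=0$. Together with $U_-$ and $U_e$, it is an entropy solution.

Finally, $Z_0(X)\notin K(X)$, because $T_0-pI$ has rank three. By \eqref{pert}, the convex set $\mathcal X$ has more than one point. So its dense subset of solutions is infinite.
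\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
Condition (i) reduces to $s_e\ge s_-$. Assume (ii), and let $J(r)$ be the mean of $T_{rr}$ over the spherical section of radius $r$. Testing with $\chi(r)\be_r$ shows that $J$ is Lipschitz and that $(r^2J)'/r$ is the mean of $\tr T-T_{rr}$. In the interior of $\K_\gamma$,
\[
\frac{2}{1+\gamma}\,T_{rr}<\tr T-T_{rr}<(2+\gamma)\,T_{rr}.
\]
So $-2\gamma/(\gamma+1)<rJ'/J<\gamma$, and integration gives the stated inequalities. Conversely, for any $a\in(-2\gamma/(\gamma+1),\gamma)$ the tensor
\[
J_-(r_{\rm s})\Big(\frac r{r_{\rm s}}\Big)^a\Big(\be_r\otimes\be_r+\big(1+\tfrac a2\big)(I-\be_r\otimes\be_r)\Big)
\]
is divergence-free, is normal to the wall, and lies in the interior of $\K_\gamma$. The inequalities say that $a$ can be chosen to match $J_e(r_e)$.
\end{proof}

\subsection{Solutions on both sides of the gap.}

\begin{proof}[Proof of Theorem \ref{main}(4)]
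For $p_e=p_{\min}$, place a plane normal shock at $x=L+\frac12$. For the other pressures we apply Theorem \ref{criterion} with $S=\{x=x_0-\frac12\}$ and $E=\{x=L+\frac12\}$.

\textbf{Step 1.} We check (i). Consider the uniform subsonic exit states that have the mass flux and the Bernoulli constant of $U_-$. As their speed falls from the sonic value to zero, their pressure rises from a value comparable to $p_{\min}$ to infinity, and their entropy decreases. Let $U_e$ be the one with pressure $p_e$. Since $p_e\le p_{\max}$, its entropy is at least that behind the normal shock at the entrance. So (i) holds.

Let $J_0$ and $J_e$ be the values of $p+\rho q^2$ at the entrance and for $U_e$. Put $\beta_0=\gamma/(\gamma+1)$. Then $J_0\asymp1$ and $J_e\asymp p_e$. By \eqref{sizes}, the stated range of $p_e$ gives
\begin{equation}\label{range}
C'A^{-\beta_0}\le J_e/J_0\le C'' .
\end{equation}
Here $C''$ is a fixed constant, and $C'$ is as large as we wish if the constant in the theorem is large.

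\textbf{Step 2.} We check (ii). Let $\beta(\tau)$ be a Lipschitz function with $|\beta|\le1$ and $|\beta'|\le1$, which vanishes for $\tau\le\log f(x_0)$. Put
\[
j(x)=J_0\exp\Big(-\int_{-\infty}^{\log f(x)}\beta(\tau)\dif\tau\Big).
\]
Then $j'=-\beta kj$, where $\beta$ is evaluated at $\log f$. Define $T_{13}=T_{23}=0$ and
\begin{gather*}
T_{11}=j,\qquad T_{12}=-j'y,\qquad T_{33}=(1-\beta)j,\\
T_{22}=\big(1-\beta(1-f'^2)\big)j+\tfrac12j''\,(y^2-f^2).
\end{gather*}
This tensor is divergence-free. On $y=f$ it satisfies
\[
(T_{22}-T_{11})f'+(1-f'^2)T_{12}=0,
\]
which says that $T\bn$ is parallel to $\bn$. The same holds on the other walls. On $S$ and $E$ we have $T\be_1=j\be_1$. So the momentum identity holds if $j(L)=J_e$.

We have $f^2|j''|\le Cj(f'^2+f|f''|)$. By \eqref{wall} and \eqref{curv}, in the operator norm,
\[
\big|T/j-\diag(1,1-\beta,1-\beta)\big|\le C_1f^{-1/\alpha},
\]
with $C_1$ independent of $\beta$. The function $\Phi(T)=(3+\gamma)\lambda_1(T)-\tr T$ has Lipschitz constant at most $8$. At the diagonal matrix above it equals $(1+\gamma)(\beta_0-\beta)$ if $\beta\ge0$, and $\gamma+2\beta$ if $\beta\le0$.

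Fix $f_1>f(x_0)$ with $9C_1f_1^{-1/\alpha}\le1/4$. Take $\beta=\lambda\beta_1$ with $-1/4\le\lambda\le1$, where $\beta_1(\tau)=0$ for $\tau\le\log f_1$ and
\[
\beta_1(\tau)=\min\big\{\tau-\log f_1,\ \beta_0-9C_1e^{-\tau/\alpha}\big\}\qquad\text{for }\tau\ge\log f_1 .
\]
Where $f<f_1$ we have $T=J_0I$. Elsewhere $\Phi(T/j)\ge C_1f^{-1/\alpha}$. So $T$ takes values in a compact subset of the interior of $\K_\gamma$.

Finally,
\[
\int_{-\infty}^{\log f(L)}\beta_1\dif\tau=\beta_0\log A+O(1).
\]
As $\lambda$ varies, $j(L)/J_0$ therefore takes every value between $CA^{-\beta_0}$ and $C^{-1}A^{\beta_0/4}$. By \eqref{range}, for large $M_e$ we can choose $\lambda$ so that $j(L)=J_e$. Thus (ii) holds. Theorem \ref{criterion} gives infinitely many entropy solutions, and each of them solves FBP with $\psi\equiv x_0-\frac12$.
\end{proof}

\end{document}
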